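\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TV}{\mathrm{TV}}

\title{A short proof of the total variation bound for Kac's random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that Kac's random walk on $S^{n-1}$,
started at $e_1$, is within $8n^{2/3}e^{-t/(12n)}$ of the uniform
distribution in total variation after $t$ steps. This contains Jiang's
$\mathcal{O}(n^5(\log n)^3)$ mixing bound. The law of the walk is written
as a mixture of projected Gaussians, a representation used by Jain and
Mizgerd, and each Gaussian density is then bounded from below by a multiple
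of an isotropic one. The proof needs no spectral gap, transport estimate or
coupling. A supplementary section extends the bound to every starting point.
\end{abstract}

\maketitle

\section{Introduction}

Imagine a gas of $n\ge2$ particles on a line, in which random pairs collide
and share out their kinetic energy anew. If all the energy is at first given
to one particle, how many collisions does the gas need to reach equilibrium?

In Kac's model \cite{Kac}, the velocities form a point of the unit sphere
$S^{n-1}\subset\R^n$. A collision picks a pair $i<j$ uniformly and rotates
the coordinates $(x_i,x_j)$ through a uniform angle. Writing $R(i,j;\theta)$
for this rotation, the transition kernel is
\begin{equation}\label{kernel}
K=\binom n2^{-1}\sum_{i<j}K_{ij},\qquad
(K_{ij}f)(x)=\frac1{2\pi}\int_0^{2\pi}f\bigl(R(i,j;\theta)x\bigr)\,d\theta .
\end{equation}
The uniform distribution $U$ on $S^{n-1}$ is rotation invariant, and hence
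stationary. Formula \eqref{kernel} also defines a walk on all of $\R^n$.
That walk keeps its norm, and its radial projection $x\mapsto x/|x|$ is the
walk on the sphere.

The spectral gap of $K$ has order $1/n$ \cite{Janvresse} and is known
exactly \cite{CCL,Maslen}. It does not apply directly to a point mass, whose
law retains a singular part at all times. Diaconis and Saloff-Coste
\cite{DSC} obtained a total variation mixing bound of order $n^{2n}$. The
first polynomial bound, $\mathcal{O}(n^5(\log n)^3)$ from $e_1$, is due to
Jiang \cite{Jiang}. His proof combines an inductive estimate of the
singularities of the density, Oliveira's transport bound \cite{Oliveira} and
the spectral gap. Pillai and Smith \cite{PS} proved the bound $200n\log n$,
for large $n$ and any start, by following a contractive coupling with a
non-Markovian one. Jain and Mizgerd \cite{JM} recently proved cutoff from
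$e_1$ at time $Cn\log n$, where $C\approx3.8916$. Their upper bound passes
to the simplex and represents the law as a mixture of normalized gamma laws.
It then controls this mixture through a fractional moment drift inequality,
a two-copy $\chi^2$ computation and an estimate for random permutations.

Here we keep the mixture, in Gaussian form, and replace those three steps by
a one-line inequality between densities. This inequality shows that the law
of the walk dominates almost all of $U$, so its singularities never have to
be examined. We obtain the following theorem.

\begin{thm}\label{main}
For all $n\ge2$ and $t\ge0$,
\[
\|\delta_{e_1}K^t-U\|_{\TV}\le 8n^{2/3}e^{-t/(12n)} .
\]
In particular, the distance is at most $\varepsilon$ once
$t\ge 8n\log n+12n\log(8/\varepsilon)$.
\end{thm}

\begin{remarks}
1. The theorem of \cite{Jiang} says that the distance is at most
$\varepsilon$ for $t>cn^5(\log n)^3\log\varepsilon^{-1}$, with $c$
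independent of $n$. For $0<\varepsilon\le1/2$ this follows with $c=81$, since
\[
8n\log n+12n\log(8/\varepsilon)
\le\frac{56}{\log2}\,n\log n\,\log\varepsilon^{-1}
\le 81\,n^5(\log n)^3\log\varepsilon^{-1}.
\]
Any other number below $1$ can replace $1/2$, with a different $c$. Some
such restriction is implicit in \cite{Jiang}: the threshold there tends to
$0$ as $\varepsilon\uparrow1$, while for $n\ge3$ the law after one step is
singular.

2. The auxiliary chain used below is the hidden temperature process of
De~Masi, Ferrari and Gabrielli \cite{DFG}, as generalized in \cite{GRT}.
Lemma~\ref{mixture} is the Gaussian form of the representation in
\cite[Section~2.2]{JM}. The two moment bounds in Section~\ref{sec4} also
have counterparts in \cite{JM}, and the decay of the variance is proved on
general graphs in \cite{KQS}. All three facts are proved here in full. Our
contribution is the minorization in Claim~\ref{cl1}, which makes them
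sufficient, and its extension in Section~\ref{sec5}. The price is that we do
not reach the sharp constant of \cite{JM}.

3. Section~\ref{sec5} shows that $20n\log n+12n\log(8/\varepsilon)$ steps
suffice from any starting point. It is not needed for Theorem~\ref{main}.
\end{remarks}

\section{Bounding the total variation distance}\label{sec2}

We use the normalization of \cite{Jiang},
$\|\mu-\nu\|_{\TV}=2\sup_B|\mu(B)-\nu(B)|$, with the supremum over Borel
sets. We write $\mu\ge\nu$ if $\mu(B)\ge\nu(B)$ for every $B$.

Define a Markov chain $V_t$ on $[0,\infty)^n$ with $V_0=e_1$ as follows.
From the state $v$, choose a uniform pair $i<j$ and an independent uniform
angle $\phi$, and replace \emph{both} $v_i$ and $v_j$ by
\begin{equation}\label{update}
w=v_i\cos^2\phi+v_j\sin^2\phi .
\end{equation}
Almost surely $V_t\ne0$. We measure how flat a vector $v\neq0$ is by the
ratio of its smallest entry to its largest,
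\[
\rho(v)=v_{\min}/v_{\max}\in[0,1].
\]
The theorem rests on two claims.

\begin{claim}\label{cl1}
$\delta_{e_1}K^t\ge\E\bigl[\rho(V_t)^{n/2}\bigr]\,U$.
\end{claim}

\begin{claim}\label{cl2}
$\E\bigl[1-\rho(V_t)^{n/2}\bigr]\le4n^{2/3}e^{-t/(12n)}$.
\end{claim}

Indeed, put $a=4n^{2/3}e^{-t/(12n)}$. The claims give
$\delta_{e_1}K^t\ge(1-a)U$, so $U(B)-\delta_{e_1}K^t(B)\le a$ for every $B$.
Applying this also to the complement of $B$ gives
$\|\delta_{e_1}K^t-U\|_{\TV}\le2a$, which is Theorem~\ref{main}. It remains
to prove the claims.

\section{Proof of Claim \ref{cl1}}\label{sec3}

Let $Z$ be a standard Gaussian vector in $\R^n$. For $v\in[0,\infty)^n$, let
$\gamma_v$ be the law of $(\sqrt{v_1}Z_1,\dots,\sqrt{v_n}Z_n)$.

\begin{lem}\label{mixture}
$\gamma_{e_1}K^t=\E\,\gamma_{V_t}$.
\end{lem}

\begin{proof}
Fix $v$ and $i<j$, and write $(Z_i,Z_j)=\ell(\cos\phi,\sin\phi)$ in polar
coordinates. The angle $\phi$ is uniform and independent of $\ell$ and of the
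other coordinates of $Z$. The pair $(\sqrt{v_i}Z_i,\sqrt{v_j}Z_j)$ has length
$\sqrt w\,\ell$, with $w$ as in \eqref{update}. A uniform rotation turns it
into $\sqrt w\,\ell(\cos\theta,\sin\theta)$, where $\theta$ is uniform and
independent of $Z$. Given $\phi$, the pair $\ell(\cos\theta,\sin\theta)$ is
again standard Gaussian and independent of the other coordinates. Thus
$\gamma_vK_{ij}=\E\,\gamma_{v'}$, where $v'$ is the result of the update
\eqref{update}. Now average over the pair and iterate.
\end{proof}

If $v_{\min}>0$, the density of $\gamma_v$ satisfies
\begin{equation}\label{key}
\prod_{k=1}^n\frac{e^{-x_k^2/(2v_k)}}{\sqrt{2\pi v_k}}
\ \ge\ \rho(v)^{n/2}\cdot
\frac{e^{-|x|^2/(2v_{\min})}}{(2\pi v_{\min})^{n/2}} .
\end{equation}
The last factor is an isotropic Gaussian density, whose radial projection is
$U$. So the radial projection of $\gamma_v$ is at least $\rho(v)^{n/2}U$,
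and this holds trivially when $v_{\min}=0$. The radial projection of
$\gamma_{e_1}$ is $\frac12(\delta_{e_1}+\delta_{-e_1})$. Projecting
Lemma~\ref{mixture} therefore gives
\[
\tfrac12(\delta_{e_1}+\delta_{-e_1})K^t\ge\E\bigl[\rho(V_t)^{n/2}\bigr]\,U .
\]
Finally, $K_{ij}$ sends $\delta_{e_1}-\delta_{-e_1}$ to zero if $i=1$ and
fixes it otherwise. Hence $\delta_{e_1}K^t$ and $\delta_{-e_1}K^t$ agree
outside the $U$-null set $\{\pm e_1\}$, and the claim follows. \qed

\section{Proof of Claim \ref{cl2}}\label{sec4}

Write $S(v)=\sum_kv_k$ and $D(v)=\sum_k(v_k-S(v)/n)^2$. We show that $D(V_t)$
decays while $S(V_t)$ stays away from zero:
\begin{equation}\label{moments}
\E\,D(V_t)\le e^{-t/(2n)},\qquad \E\,S(V_t)^{-2/5}\le5 .
\end{equation}

For the first bound, consider one step $v\mapsto v'$. The update commutes
with adding a constant to all entries, which does not change $D$, so we may
compute with a real vector $v$ of sum zero. Since
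$\E\cos^4\phi=\E\sin^4\phi=3/8$ and $\E\cos^2\phi\sin^2\phi=1/8$, for a
fixed pair we have
\[
\E[2w^2]=v_i^2+v_j^2-\tfrac14(v_i-v_j)^2 .
\]
Averaging over pairs and using $\sum_{i<j}(v_i-v_j)^2=nD(v)$, we get
\[
\E\,D(v')\le\E\,|v'|^2=\Bigl(1-\frac1{2(n-1)}\Bigr)D(v)\le e^{-1/(2n)}D(v).
\]
As $D(e_1)\le1$, the first bound follows.

The second bound comes from conservation of energy. Take $Z$ independent of
$V_t$. The walk keeps its norm, so by Lemma~\ref{mixture} the variable
$\sum_kV_{t,k}Z_k^2$ has the law of $Z_1^2$. Its conditional mean given $V_t$
is $S(V_t)$. Jensen's inequality then yields
\[
\E\,S(V_t)^{-2/5}\le\E\,|Z_1|^{-4/5}
\le1+\sqrt{2/\pi}\int_0^1z^{-4/5}\,dz<5 .
\]

To finish, note that $v_{\max}-v_{\min}\le\sqrt{2D(v)}$ and
$v_{\max}\ge S(v)/n$. By Bernoulli's inequality,
\[
1-\rho(v)^{n/2}\le\frac n2\bigl(1-\rho(v)\bigr)
\le\frac{n^2\sqrt{D(v)}}{S(v)} .
\]
The left side lies in $[0,1]$, so it is also at most the cube root of the
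right side. H\"older's inequality and \eqref{moments} now give
\[
\E\bigl[1-\rho(V_t)^{n/2}\bigr]
\le n^{2/3}\bigl(\E\,D(V_t)\bigr)^{1/6}\bigl(\E\,S(V_t)^{-2/5}\bigr)^{5/6}
\le4n^{2/3}e^{-t/(12n)},
\]
because $5^{5/6}<4$. This proves Claim~\ref{cl2} and completes the proof of
Theorem~\ref{main}. \qed

\section{Other starting points}\label{sec5}

A general point mass is not a projected Gaussian, so Lemma~\ref{mixture} is
not available. The minorization nevertheless survives, with a Jacobian bound
in place of \eqref{key}. In this section, squares, products and quotients of
vectors are taken coordinatewise.

\begin{thm}\label{all}
For all $n\ge2$, $t\ge0$ and $x\in S^{n-1}$,
\[
\delta_xK^t\ge\bigl(1-4n^{5/3}e^{-t/(12n)}\bigr)U .
\]
Hence $\|\delta_xK^t-U\|_{\TV}\le\varepsilon$ once
$t\ge20n\log n+12n\log(8/\varepsilon)$.
\end{thm}

\begin{lem}\label{jacobian}
Let $x\in S^{n-1}$, let $A$ be an $n\times n$ matrix with positive entries,
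and put $r=\min_l\rho(Ae_l)$. For $z\in\R^n\setminus\{0\}$ define
\[
h=h(z)=A\Bigl(\frac{x^2}{A^{T}z^2}\Bigr),\qquad
F(z)_k=|z|\,z_k\sqrt{h_k}.
\]
Then $\PP(F(Z)\in B)\ge r^{n/2}\,\PP(Z\in B)$ for every Borel set
$B\subset\R^n$.
\end{lem}

\begin{proof}
Since $\langle z^2,h\rangle=|x|^2=1$, we have $|F(z)|=|z|$. The map $F$ is
smooth and positively homogeneous of degree one, and
$\langle F(z),z\rangle>0$. Its restriction to the sphere is therefore
homotopic to the identity, and so is surjective. Thus $F$ maps
$\R^n\setminus\{0\}$ onto itself.

Suppose that no coordinate of $z$ vanishes. The Jacobian determinant of $F$
at $z$ is $J=\det L\cdot\prod_k(|z|\sqrt{h_k})$, where
\[
L_{kj}=\frac{\partial\log|F_k|}{\partial\log|z_j|}
=\delta_{kj}+\frac{z_j^2}{|z|^2}-P_{kj},\qquad
P_{kj}=\frac{z_j^2}{h_k}\sum_l\frac{A_{kl}A_{jl}\,x_l^2}{(A^Tz^2)_l^2}.
\]
The matrix $P$ is stochastic. It is also a positive semidefinite matrix
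multiplied on each side by a positive diagonal matrix, so it is similar to a
positive semidefinite matrix. Its eigenvalues therefore lie in $[0,1]$. The
matrix $L$ fixes $\mathbf1=(1,\dots,1)$ and acts as $I-P$ on
$\R^n/\R\mathbf1$, so $0\le\det L\le1$. Moreover
$(A^Tz^2)_l\ge r|z|^2A_{kl}$ for all $k,l$, which gives $|z|^2h_k\le1/r$.
Hence $|J|\le r^{-n/2}$.

Let $g$ be the density of $Z$, so that $g\circ F=g$. The area formula gives
\[
\int_Bg(y)\,\#F^{-1}(y)\,dy=\int_{F^{-1}(B)}g(F(z))\,|J(z)|\,dz
\le r^{-n/2}\,\PP(F(Z)\in B).
\]
As $F$ is onto, the left side is at least $\PP(Z\in B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
We use the proportional coupling of \cite{PS} together with an independence
property of the kind found in \cite{DFG}. Run a walk $X_s$ from $x$ and a
walk $Y_s$ from a standard Gaussian vector. At step $s$, both use the same
pair $i_s<j_s$. Each keeps the length of its $(i_s,j_s)$ component and resets
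the polar angle to the same fresh uniform angle $\theta_s$.

Let $\phi_s$ be the polar angle that $Y$ discards at step $s$. As in
Lemma~\ref{mixture}, given the pair, $\phi_s$ is uniform and independent of
the variables from which $Y_s$ is built. By induction, the triples
$(i_s,j_s,\phi_s)$, $s\le t$, are independent and distributed as in
Section~\ref{sec2}, and $Y_t$ is a standard Gaussian vector independent of
all of them.

Let $M_s$ be the matrix of the linear update \eqref{update} determined by the
$s$th triple, and put $A=M_t\cdots M_1$. Directly from the construction,
almost surely
\[
X_s^2/Y_s^2=M_s\bigl(X_{s-1}^2/Y_{s-1}^2\bigr),\qquad
Y_{s-1}^2=M_s^TY_s^2 .
\]
Consequently $X_t^2=Y_t^2\cdot A\bigl(x^2/(A^TY_t^2)\bigr)$. If all entries
of $A$ are positive, then every coordinate has been updated, so $X_t$ and
$Y_t$ have the same signs. In that case $X_t$ is the radial projection of
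$F(Y_t)$. Since $Y_t$ is independent of $A$, Lemma~\ref{jacobian} gives
\[
\delta_xK^t\ge\E\Bigl[\min_l\rho(Ae_l)^{n/2}\Bigr]\,U ,
\]
where matrices $A$ with a zero entry contribute nothing to the expectation.
Up to a permutation of coordinates, each column $Ae_l$ has the law of $V_t$.
So, by Claim~\ref{cl2},
\[
\E\Bigl[1-\min_l\rho(Ae_l)^{n/2}\Bigr]
\le\sum_{l=1}^n\E\bigl[1-\rho(Ae_l)^{n/2}\bigr]
\le4n^{5/3}e^{-t/(12n)} .
\]
The total variation bound follows as in Section~\ref{sec2}.
\end{proof}

\end{document}
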